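# Search on Randomly Labelled Trees with Unrestricted Queries: Jumping Never Helps

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the search for a heavy path in a tree with i.i.d. labels, where each query reveals one label. An algorithm may *jump*, that is, query a vertex before it has queried all of its ancestors. Pemantle (2009), following a similar conjecture of Aldous (1992), conjectured that jumping cannot shorten the average time needed to find a nearly optimal path in a binary tree with Bernoulli labels. We prove Pemantle's conjecture exactly, for every depth, target and bias. More generally, on every finite tree and for every label distribution, an index algorithm that never jumps is optimal among all algorithms.

It follows that Aldous's greedy search minimises the expected time to reach every height. We also determine the asymptotic cost of finding a nearly optimal path. For fair bits, finding a path of length $n$ with $(1-\varepsilon)n$ ones takes $(1+o(1))\,n/(8\varepsilon)$ queries, as $n\to\infty$ and then $\varepsilon\to0$. The proof uses the calibrated value profiles that Tan, Chin and Ling (2026) developed for attack graphs, together with a rearrangement inequality.

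## 1 Introduction

A tree with independent random labels is a basic average-case model for heuristic search (Karp and Pearl, 1983). The searcher pays for each label it inspects and wants a path from the root with a large sum. The size of the best sum is classical, but the cost of finding a good path is less well understood. The standard algorithms, including depth-first, best-first and greedy search, all grow a connected region from the root.

A lower bound must also cover algorithms that do not work this way. Such an algorithm can look for a promising region deep in the tree and pay for the connecting path only if it finds one. Pemantle (2009, Conjecture 2) conjectured that this is useless:

> No algorithm finds a path with at least $(1-\varepsilon)n$ 1's in a shorter average time than the best algorithm that does not jump.

He points to Aldous (1992, Conjecture 5.1) for a similar conjecture. We prove Pemantle's statement (Theorem 2) and its counterpart for Aldous's search problem (Theorem 3). Both follow from one result on arbitrary finite trees (Theorem 1), which also leads to the exact asymptotic search cost (Theorem 4).

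## 2 Related Work

The question comes from the analysis of tree search, and the method comes from index theory.

**Search in Random Trees.** Karp and Pearl (1983) showed that bounded lookahead finds a nearly optimal path in linear time. Aldous (1992) computed the speed of greedy search. Pemantle (2009) proved lower bounds that allow jumps, by an accounting argument that bypasses his conjecture. They give the order $n/\varepsilon$ for fair bits. For Bernoulli labels with mean below $1/2$, they leave a constant factor in the exponent undetermined. Gantert, Hu and Shi (2011) proved the survival-probability asymptotics predicted in Pemantle's Conjecture 1. Addario-Berry and Maillard (2019) located the threshold for exponential hardness in a Gaussian analogue. We know of no earlier proof of Conjecture 2.

**Index Policies.** Suppose the rules *require* a parent to be explored before its children. The problem is then a branching bandit, and index policies are known to be optimal (Gittins, 1979; Weiss, 1988; Boodaghians et al., 2020). These results do not compare the index policy with algorithms that break the order. When tests may be made in any order, natural rules can fail, as depth-first testing does for AND–OR trees (Greiner et al., 2006).

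**Calibrated Value Profiles.** Tan, Chin and Ling (2026) describe each part of an attack graph by its value as a function of a buyout. They represent this function by a random threshold. Their action-gap identity then writes the loss from an action in the whole network as an average of its losses in one branch. The construction descends from Whittle (1980) and Weber (1992). We take it over, with proofs in Appendix A, and apply the identity to actions that their model forbids. The new step is Proposition B.2, which shows that these actions never gain.

## 3 Search on Randomly Labelled Trees

### 3.1 Labels, Queries and the Frontier

Let $\mathcal T$ be a known rooted tree. Its non-root vertices carry independent labels $X_v$ with a common law $\mu$ on $\mathbb R$. Write $|v|$ for the depth of $v$ and $S(v)$ for the sum of the labels on the path from the root to $v$. Let $\mathcal T_v$ consist of $v$ and its descendants.

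A *state* $\sigma$ lists the queried vertices and their labels. The root counts as queried. We write $\sigma[v=x]$ for the state after a query to $v$ returns $x$.

**Frontier.** A vertex is *found* once it and all its ancestors have been queried. The *frontier* $\mathcal F(\sigma)$ consists of the unqueried vertices whose parent is found. A query outside the frontier is a *jump*. Algorithms are adaptive, may use private coins, and do not repeat queries.

### 3.2 Rewards and Costs

Suppose $\mathcal T$ is finite. Each non-root vertex $v$ has a query cost $c_v\ge0$ and a reward $r_v\in[0,1]$. The reward is a Borel function of the labels on the path to $v$.

**Assumption 1:** $r_v$ is non-decreasing in each label.

**Assumption 2:** exchanging two labels on the path, so that the larger one moves nearer the root, does not decrease $r_v$.

**Assumption 3:** $c_u\le c_v$ whenever $u$ is an ancestor of $v$.

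The assumptions hold when costs are equal and each $r_v$ is a non-decreasing function of $S(v)$.

Let $R(\sigma)$ be the largest reward of a found non-root vertex, or $0$ if there is none. Fix a discount $\beta\in(0,1]$. An algorithm that queries $v_1,\dots,v_\tau$ and stops in state $\sigma_\tau$ has payoff
$$\beta^\tau R(\sigma_\tau)-\sum_{t=1}^{\tau}\beta^{t-1}c_{v_t}.$$

### 3.3 Two Problems on the Infinite Binary Tree

**Pemantle's problem.** A *witness* is a vertex with $|v|=n$ and $S(v)\ge k$. An algorithm *succeeds* if it finds a witness. It is *complete* if it succeeds almost surely whenever a witness exists.

**Aldous's problem.** For $h>0$, let $T_h\le\infty$ be the number of queries made until a vertex with $S(v)\ge h$ is found, at any depth. *Greedy search* always queries a frontier vertex whose parent has the largest sum.

**Remark 1.** In Pemantle's problem, queries below depth $n$ can be replaced by private coins. We may therefore cut the tree at depth $n$.

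## 4 Solving for the Optimal Search Algorithms

### 4.1 Why Relabelling Is Not Enough

One might try to imitate a jump by querying the highest unqueried ancestor instead and using its label as the answer. This does not work directly.

**Example 1.** Let $e$ have children $f$ and $f'$, with fair bits as labels. The goal is to find ones at $e$ and at one of its children. A jumping algorithm that sees $X_f=0$ can still succeed through $f'$. Its imitator has seen $X_e=0$ and has lost both paths.

Moving a label upwards helps when the label is large and hurts when it is small. We need a setting in which the harmful case does not matter.

### 4.2 Indexability and Optimal Algorithms

**Theorem 1 (Optimal index algorithm).** *Let $\mathcal T$ be finite and let Assumptions 1–3 hold. Each frontier vertex $e$ has an index $\alpha(e;\sigma)\in[0,1]$, which depends on $\sigma$ only through the ancestors and descendants of $e$. From every state, the following rule maximises the expected payoff over all algorithms, including those that jump: stop if no index exceeds $R(\sigma)$, and otherwise query any frontier vertex of largest index.*

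To define the indices, call a set $G$ of non-root vertices a *component* at $\sigma$ if it is closed under taking descendants and all of its ancestors outside $G$ are found. Examples are the set of all non-root vertices, and $\mathcal T_e$ for $e\in\mathcal F(\sigma)$. A component remains a component after further queries. Let $R_G(\sigma)$ be the largest reward found in $G$, or $0$ if there is none.

Now let the searcher work in $G$ without jumps, and offer it a buyout $\gamma\in[0,1]$ that it may take in place of a reward. Its optimal value is the *calibrated value profile* $\Psi_G$, given by
$$\Psi_G(\gamma;\sigma)=\max\Big\{\gamma,\ R_G(\sigma),\ \max_{e\in\mathcal F(\sigma)\cap G}\Psi_{G|e}(\gamma;\sigma)\Big\},\tag{1}$$
$$\Psi_{G|v}(\gamma;\sigma)=-c_v+\beta\int\Psi_G(\gamma;\sigma[v=x])\,\mu(dx).\tag{2}$$
We use (2) for every unqueried $v\in G$, whether or not it is on the frontier. The index is
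$$\alpha(e;\sigma)=\min\{\gamma:\Psi_{\mathcal T_e}(\gamma;\sigma)=\gamma\}.$$

The proof shows that one jump, followed by optimal play without jumps, never beats (1). Consider a jump to $f$ below the frontier vertex $e$. The action-gap identity replaces everything outside $\mathcal T_e$ by a fixed buyout. Against a fixed buyout, the searcher retires if $X_f$ is below a threshold and queries $e$ otherwise.

An imitator can query $e$ first, apply the same threshold, and then query $f$. A small first label now ends both searches, so the harmful case of Example 1 disappears. The appendix gives the details.

### 4.3 Pemantle's Conjecture and Index Computation

A witness need not exist, so "average time" can be read in several ways. The conjecture holds under each of the following readings.

**Theorem 2 (Pemantle's conjecture).** *Let the labels be Bernoulli$(p)$ with $0<p<1$, and let $n\ge1$ and $0\le k\le n$ be integers. Let $\tau$ be the number of queries.*

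1. *For every algorithm there is a randomised non-jumping algorithm whose success probability is no smaller and whose $\mathbb E\tau$ is no larger.*
2. *Among complete algorithms, $\mathbb E\tau$ is minimised by the index algorithm with $\beta=1$ and $c_v=(p/2)^n$.*
3. *Among complete algorithms, $\mathbb E[\tau\mid\text{a witness exists}]$ is minimised by a deterministic non-jumping algorithm.*

The indices can be tabulated without building the tree. An unexplored subtree has *type* $(m,j)$ if it has $m$ levels and $j$ more ones are needed. With a common cost $c$, Lemma A.2 gives
$$\Psi_{m,j}(\gamma)=\max\big\{\gamma,\ -c+\beta\,[\,p\,P_{m-1,(j-1)^+}(\gamma)+(1-p)P_{m-1,j}(\gamma)\,]\big\}.$$
Here $P_{m,j}(\gamma)=1-\int_\gamma^1\Psi_{m,j}'(z)^2\,dz$ is the profile of two sibling subtrees. The boundary values are $P_{0,0}=1$ and $P_{0,j}(\gamma)=\gamma$ for $j\ge1$.

**Proposition 1 (Index computation).** *All these indices can be computed in $O(n^4)$ arithmetic operations.*

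Indeed, the profiles are piecewise linear, and each type creates at most one new breakpoint, namely its index. There are $O(n^2)$ types, so each profile has $O(n^2)$ pieces.

For the problem of finding a best path, the optimal rule is explicit.

**Proposition 2 (Best-first search).** *For Bernoulli$(p)$ labels, consider algorithms that always find and output a vertex of maximum sum at depth $n$. The following one minimises the expected number of queries. Query a frontier vertex with the fewest zeros above it, preferring the deepest. Stop once some found vertex of depth $n$ has no more zeros on its path than there are above each frontier vertex.*

### 4.4 Optimality of Greedy Search

For bounded labels, put
$$\nu=\lim_{m\to\infty} m^{-1}\,\mathbb E\max_{|v|=m}S(v),$$
which exists by superadditivity. For $u<\nu$, define
$$a(u)=\mathbb E\Big[\Big(\sup_{v_1,v_2,\dots}\ \inf_{j\ge1}\ \sum_{i=1}^j(X_{v_i}-u)\Big)^+\Big],\tag{3}$$
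where the supremum is over infinite descending paths from a fixed vertex $v_1$. This is Aldous's formula for the speed of greedy search with labels $X_v-u$.

**Theorem 3 (Greedy search is optimal).** *For every label law, every $h>0$ and every $\beta\in(0,1)$, greedy search maximises $\mathbb E\beta^{T_h}$ over all algorithms. It therefore also minimises $\mathbb ET_h$.*

*If the labels are bounded and $\nu>0$, then the largest sum $M_t$ that any algorithm finds in $t$ queries satisfies $\limsup M_t/t\le a(0)$ almost surely.*

### 4.5 The Exact Search Cost

Let $\mathrm{OPT}(n,s)$ be the optimal value of $\mathbb E\tau$ over complete algorithms when a witness must have $S(v)\ge sn$.

**Theorem 4 (Search cost).** *For bounded labels and $s<\nu$,*
$$\lim_{n\to\infty}\frac{\mathrm{OPT}(n,s)}n=C(s):=\sup_{u<s}\frac{s-u}{a(u)}<\infty .$$
*For each $\eta>0$, every algorithm has probability $e^{-\Omega(n)}$ of succeeding within $(C(s)-\eta)n$ queries. For fair bits, where $\nu=1$, we have $C(1-\varepsilon)\sim1/(8\varepsilon)$ as $\varepsilon\to0$.*

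**Remark 2.** Pemantle's Theorem 3.3 states the lower bound $\kappa n/\varepsilon$ for every $\kappa<1/2$. Theorem 4 shows that $1/2$ should be $1/8$; the order is unaffected. The count sketched in his proof agrees with this. It needs about $n/2$ vertices that start an all-ones path of length $1/(2\varepsilon)$, and a fresh vertex does so with probability about $4\varepsilon$.

### 4.6 Settings in Which Jumps Help

**Dropping an assumption.** Take a path with $e$ above $f$, where $f$ must be found if it has reward $1$. Querying $f$ first is strictly cheaper in each of these cases:

- The reward is $X_eX_f$, and the two bits have different means $0.9$ and $0.1$.
- The reward is $X_e(1-X_f)$, and both bits have mean $0.9$. This violates Assumption 1.
- The reward is $X_f$, with fair bits. This violates Assumption 2.
- The reward is $X_eX_f$, with fair bits and $c_f<c_e$. This violates Assumption 3.

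**Reconverging paths.** Reverse Example 1, so that two parallel edges are followed by a common edge. Deciding in frontier order whether an all-ones path exists takes $9/4$ queries on average. Starting with the last edge takes $7/4$. Thus Theorem 1 does not extend to series–parallel graphs.

**Queries that return sums.** Suppose one query reveals $S(v)$, and let the labels be fair signs. Query one vertex 16 levels down through each child of the current vertex, and move to the better one. Two queries gain $16\binom{32}{16}2^{-32}>2.2$ on average, while a non-jumping algorithm gains at most $1$ per query. The advantage persists for slightly negative label means.

## 5 Conclusion

With i.i.d. labels on a tree, requiring parents to be queried before their children costs nothing on average. This proves Pemantle's conjecture, shows that greedy search is optimal for Aldous's problem, and determines the linear search cost. The argument needs additive costs or geometric discounting. We have not determined whether jumps can raise the probability of success by a fixed deadline in these two problems.

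# Appendix

Results that appear only here carry the letter of their section.

## A Omitted Proofs for Calibrated Value Profiles

This section adapts the threshold representation and action-gap identity of Tan, Chin and Ling (2026). We need them in all states, including those created by earlier jumps.

**Lemma A.1 (Threshold representation).** *The profile $\Psi_G(\cdot;\sigma)$ is convex, non-decreasing and $1$-Lipschitz, and $\gamma\le\Psi_G(\gamma;\sigma)\le1$. There is a random variable $Y\in[0,1]$ with*
$$\Psi_G(\gamma;\sigma)=\mathbb E\max(\gamma,Y).$$
*If $G=\mathcal T_e$ with $e\in\mathcal F(\sigma)$, then $Y\le\alpha(e;\sigma)$ almost surely.*

*Proof.* The shape properties, and measurability in the labels, follow from (1)–(2) by induction on the number of unqueried vertices.

The right derivative $F$ of the profile is non-decreasing and right-continuous, with values in $[0,1]$. Set $F(1)=1$ and let $Y$ have distribution function $F$. Since $\Psi_G(1;\sigma)=1$,
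$$\mathbb E\max(\gamma,Y)=1-\int_\gamma^1F(z)\,dz=\Psi_G(\gamma;\sigma).$$
Finally, $\mathbb E\max(\alpha,Y)=\alpha$ forces $Y\le\alpha$. ∎

**Lemma A.2 (Composition and action gaps).** *Let $e_1,\dots,e_m$ be the frontier vertices in a component $G$. Let $H_i=\mathcal T_{e_i}$ have index $\alpha_i$ and threshold variable $Y_i$, with the $Y_i$ independent. Put*
$$Z_i=\max\{\gamma,\ R_G(\sigma),\ Y_j\ (j\ne i)\}.$$

1. *$\Psi_G(\gamma;\sigma)=\mathbb E\max\{\gamma,R_G(\sigma),Y_1,\dots,Y_m\}$.*
2. *For every $i$ and every unqueried $v\in H_i$,*
$$\Psi_G(\gamma;\sigma)=\mathbb E\,\Psi_{H_i}(Z_i;\sigma),\qquad \Psi_{G|v}(\gamma;\sigma)=\mathbb E\,\Psi_{H_i|v}(Z_i;\sigma).\tag{4}$$
3. *If no $\alpha_i$ exceeds $\max\{\gamma,R_G(\sigma)\}$, then stopping attains the maximum in (1). Otherwise every $e_i$ of largest index attains it.*

*Proof.* Induct on the number of unqueried vertices of $G$. The case of none is immediate. Let $\Phi$ denote the right side of part 1. Conditioning on $(Y_j)_{j\ne i}$ gives $\Phi=\mathbb E\,\Psi_{H_i}(Z_i;\sigma)$.

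Let $\sigma'=\sigma[v=x]$ with $v\in H_i$. No reward outside $H_i$ depends on $X_v$, so the profiles of the other $H_j$ are unchanged. The frontier of $G$ at $\sigma'$ consists of the other $e_j$ and the frontier within $H_i$. Also
$$R_G(\sigma')=\max\{R_G(\sigma),R_{H_i}(\sigma')\}.$$
By induction, part 1 holds at $\sigma'$ for both $G$ and $H_i$. Hence $\Psi_G(\gamma;\sigma')=\mathbb E\,\Psi_{H_i}(Z_i;\sigma')$. The law of $Z_i$ does not depend on $x$, so integrating over $x$ proves the second identity in (4).

At $\sigma$, nothing in $H_i$ is found and $e_i$ is its only frontier vertex. Thus
$$\Psi_{H_i}(z;\sigma)=\max\{z,\ \Psi_{H_i|e_i}(z;\sigma)\}.\tag{5}$$
It follows that every term in (1) is at most $\Phi$.

If no index exceeds $\max\{\gamma,R_G(\sigma)\}$, then Lemma A.1 gives $\Phi=\max\{\gamma,R_G(\sigma)\}$. Stopping attains this value.

Otherwise let $\alpha_i$ be a largest index. Then $\alpha_i>0$ and $Z_i\le\alpha_i$. By (5), $\Psi_{H_i}=\Psi_{H_i|e_i}$ on $[0,\alpha_i)$, and by continuity also at $\alpha_i$. Hence $\Psi_{G|e_i}(\gamma;\sigma)=\Phi$.

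In both cases $\Psi_G(\gamma;\sigma)=\Phi$, which completes all three parts. ∎

## B Eliminating Jumps and Proof of Theorem 1

**Lemma B.1 (Comparison).** *Let $\sigma$ and $\sigma'$ have the same queried vertices. Suppose that, for every assignment of the unqueried labels, each reward in $G$ is at least as large under $\sigma$ as under $\sigma'$. Then $\Psi_G(\gamma;\sigma)\ge\Psi_G(\gamma;\sigma')$.*

*Proof.* The two states have the same found vertices and the same frontier. The hypothesis is preserved when both receive the same answer to the same query. Now induct using (1)–(2). ∎

**Proposition B.2 (One jump does not gain).** *For every state $\sigma$, component $G$, unqueried $f\in G$ and $\gamma\in[0,1]$,*
$$\Psi_{G|f}(\gamma;\sigma)\le\Psi_G(\gamma;\sigma).$$

*Proof.* Induct on the number of unqueried vertices of $G$. If $f$ is on the frontier, the claim is part of (1). This covers the base case. Otherwise let $e$ be the highest unqueried ancestor of $f$. Then $e\in\mathcal F(\sigma)\cap G$. By (4), it suffices to prove the claim for $H=\mathcal T_e$ and every buyout.

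Fix $\gamma$ and put
$$W(x,y)=\Psi_H(\gamma;\ \sigma[e=x][f=y]).$$
Lemma B.1 and Assumption 1 show that $W$ is non-decreasing in each argument. We also have
$$W(x,y)\ge W(y,x)\qquad\text{for }x\ge y.\tag{6}$$
To see this, take $v\in H$. The path to $v$ contains $e$. If it avoids $f$, Assumption 1 shows that putting $x$ at $e$ gives the larger reward. If it contains $f$, Assumption 2 shows the same. Lemma B.1 now gives (6).

*Querying $f$ first.* Let $K(x)=-c_e+\beta\int W(y,x)\,\mu(dy)$. By (5), the value after seeing $X_f=x$ is $\max\{\gamma,K(x)\}$. Put $A=\{x:K(x)>\gamma\}$. Since $K$ is non-decreasing, every point of $A$ exceeds every point of $A^c$. We obtain
$$\Psi_{H|f}(\gamma;\sigma)=-c_f+\beta\Big[\gamma\mu(A^c)-c_e\mu(A)+\beta\int_A\!\int W(y,x)\,\mu(dy)\,\mu(dx)\Big].$$

*Querying $e$ first.* For $x\notin A$, use $\Psi_H(\gamma;\sigma[e=x])\ge\gamma$. For $x\in A$, the induction hypothesis at $\sigma[e=x]$ gives
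$$\Psi_H(\gamma;\sigma[e=x])\ge-c_f+\beta\int W(x,y)\,\mu(dy).$$
Therefore
$$\Psi_H(\gamma;\sigma)\ge-c_e+\beta\Big[\gamma\mu(A^c)-c_f\mu(A)+\beta\int_A\!\int W(x,y)\,\mu(dy)\,\mu(dx)\Big].$$

*Comparison.* Subtract the two expressions. The integrals over $A\times A$ cancel by symmetry, leaving
$$\Psi_H-\Psi_{H|f}\ \ge\ (c_f-c_e)\big(1-\beta\mu(A)\big)+\beta^2\int_A\!\int_{A^c}\big[W(x,y)-W(y,x)\big]\,\mu(dy)\,\mu(dx).$$
The first term is non-negative by Assumption 3. The second is non-negative by (6). ∎

*Proof of Theorem 1.* Let $G$ contain all non-root vertices. For any algorithm, consider the process
$$\beta^t\,\Psi_G(0;\sigma_t)-\sum_{i\le t}\beta^{i-1}c_{v_i},$$
stopped when the algorithm stops. Given the past, the next label has law $\mu$. Proposition B.2 therefore makes the process a supermartingale. Its final value is at least the payoff, since $\Psi_G\ge R_G$. So the expected payoff is at most $\Psi_G(0;\sigma_0)$.

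For the index algorithm, Lemma A.2(3) makes the process a martingale whose final value equals the payoff. ∎

## C Omitted Proofs for Fixed Depth

*Proof of Theorem 2.* Let $r_v$ be the indicator that $v$ is a witness. With equal costs, Assumptions 1–3 hold.

*Part 1.* The pairs $(\Pr(\text{success}),\mathbb E\tau)$ of randomised non-jumping algorithms form a polytope $Q$ that contains $(0,0)$. Suppose some algorithm has a pair $(s,t)$ outside $Q+(-\infty,0]\times[0,\infty)$. Separation gives $\lambda_1,\lambda_2\ge0$ with
$$\lambda_1s-\lambda_2t>\lambda_1s'-\lambda_2t'\qquad\text{for all }(s',t')\in Q.$$
Taking $(s',t')=(0,0)$ shows that $\lambda_1>0$. This contradicts Theorem 1 with $\beta=1$ and $c_v=\lambda_2/\lambda_1$.

*Part 2.* Suppose a witness is still possible in the subtree of a frontier vertex. Searching that subtree exhaustively takes fewer than $2^n$ queries and succeeds with probability at least $p^n$. Its expected payoff is positive, so the vertex has a positive index. Hence the index algorithm is complete. All complete algorithms have the same expected reward, so maximising the payoff minimises $\mathbb E\tau$ among them.

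*Part 3.* Take $c_v=0$. There are finitely many deterministic non-jumping algorithms, so one of them, $\mathcal B$, is optimal along a sequence $\beta\uparrow1$. Let $\mathcal E$ be the event that a witness exists. Along this sequence, every complete algorithm $\mathcal A$ satisfies
$$\mathbb E_{\mathcal B}[\beta^\tau;\text{success}]\ge\mathbb E_{\mathcal A}[\beta^\tau;\mathcal E].$$
In the limit, this shows that $\mathcal B$ is complete. Now subtract each side from $\Pr(\mathcal E)$, divide by $1-\beta$ and take the limit again. This gives $\mathbb E_{\mathcal B}[\tau;\mathcal E]\le\mathbb E_{\mathcal A}[\tau;\mathcal E]$. ∎

*Proof of Proposition 2.* Put $b_z=1-z/(n+1)$. Give reward $b_z$ to a vertex of depth $n$ with $z$ zeros on its path, and reward $0$ to all other vertices. Take $\beta=1$ and a common cost $c>0$.

Let $\kappa_m$ be the least ratio $\mathbb E\tau/\Pr(\text{success})$ for finding an all-ones path through a fresh subtree with $m$ levels. An algorithm for $m+1$ levels yields one for $m$ levels by simulating the last level. Hence $0<\kappa_m\le\kappa_{m+1}<\infty$. Choose $c$ with $c\kappa_n<1/(n+1)$.

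Consider a frontier vertex with $z$ zeros above it and $m$ levels in its subtree. For $\gamma\in[b_{z+1},b_z]$, only an all-ones path can beat the buyout. The profile therefore exceeds $\gamma$ exactly when $b_z-\gamma>c\kappa_m$. So the index is $b_z-c\kappa_m$, which lies in $(b_{z+1},b_z)$.

Thus the stated algorithm follows the rule of Theorem 1. It always obtains the maximum reward, so it minimises $\mathbb E\tau$ among algorithms that do so. ∎

## D Omitted Proof of Theorem 3

### D.1 Exact Optimality

Take $c_v=0$ and $r_v=\mathbf 1\{S(v)\ge h\}$. Let $\Psi^{(n)}$ denote profiles in the tree cut at depth $n$. They increase with $n$ and are $1$-Lipschitz, so they converge uniformly to profiles $\Psi$ satisfying Lemma A.1.

The threshold variables converge in law, because the functions $y\mapsto\max(\gamma,y)$ span a dense subspace of $C[0,1]$. The frontier is finite. Hence (1), (2), (4) and (5) pass to the limit, and the proof of Lemma A.2(3) applies unchanged.

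The limiting profile of an unexplored subtree depends only on the sum at its parent, and is non-decreasing in that sum. The same is then true of its index. Thus greedy search always chooses a vertex $e$ of largest index.

Let $G$ contain all non-root vertices. Before $T_h$, the greedy choice satisfies $\Psi_G(0;\sigma)=\Psi_{G|e}(0;\sigma)$. This includes the case where all indices are zero, since then both sides vanish. So $\beta^t\Psi_G(0;\sigma_t)$, stopped at $T_h$, is a bounded martingale. Greedy search therefore has
$$\mathbb E\beta^{T_h}=\Psi_G(0;\sigma_0).$$

Now take any algorithm. On $\{T_h\le n\}$, the vertex it finds has depth at most $n$. Simulate its deeper queries with private coins. Theorem 1 gives
$$\mathbb E[\beta^{T_h};T_h\le n]\le\Psi^{(n)}_G(0;\sigma_0)\le\Psi_G(0;\sigma_0).$$
Let $n\to\infty$. The claim about $\mathbb ET_h$ follows from
$$\mathbb ET_h=\lim_{\beta\uparrow1}\frac{1-\mathbb E\beta^{T_h}}{1-\beta}.\qquad∎$$

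### D.2 The Optimal Speed

Part 1 of the next lemma is a form of Aldous's (1992) speed formula. We include a proof to keep the paper self-contained.

**Lemma D.1.** *Suppose $|X_v|\le B$ and $\nu>0$, and write $a=a(0)$.*

1. *The $t$-th vertex $w_t$ queried by greedy search satisfies $\liminf\mathbb ES(w_t)/t\ge a$.*
2. *For each $a'>a$ there are $\theta,K>0$ such that every algorithm satisfies*
$$\Pr(T_h\le t)\le K\exp\big(-\theta(h-a't)\big)\qquad\text{for all }h,t>0.$$

*Proof.* Let $U_v$ be the supremum in (3) with $u=0$ and $v_1=v$, and let $L_v=\min(U_v,0)$. If $v',v''$ are the children of $v$, then
$$U_v=X_v+\max(L_{v'},L_{v''}).$$
Clearly $U_v\le B$. Also $U_v>-\infty$ almost surely. Indeed, for large $m$, repeatedly moving to the best descendant $m$ levels down gives a path whose sums tend to $+\infty$.

Write $e^-$ for the parent of $e$. Along greedy search, put
$$D_t=\max_{e\in\mathcal F(\sigma_t)}\big(S(e^-)+L_e\big).$$
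Querying $e=w_{t+1}$ replaces its term by $S(e^-)+U_e$. If $U_e\le0$, nothing changes. If $U_e>0$, then $L_e=0$, and the greedy choice gives $D_t=S(e^-)$. In both cases,
$$D_{t+1}=D_t+U_e^+,\tag{7}$$
$$\exp(\theta D_{t+1})-\exp(\theta D_t)=\exp(\theta S(e^-))\,\big(\exp(\theta U_e^+)-1\big).\tag{8}$$
Let $\mathcal H_t$ be the history after $t$ queries, including the choice of $e$. Given $\mathcal H_t$, the subtree of $e$ is fresh, so $U_e$ has its unconditional law.

*Part 1.* By (7), $\mathbb E(D_t-D_0)=ta$ and $0\le D_t-D_0\le Bt$. Moreover,
$$S(w_{t+1})\ge\max(D_t,-Bt)-B\ge(D_t-D_0)+\max(D_0,-2Bt)-B.$$
Divide by $t$ and take expectations. The term $\max(D_0,-2Bt)/t$ tends to $0$ in mean, by bounded convergence.

*Part 2.* Put
$$\chi(\theta)=\frac{\mathbb E\exp(\theta U_v^+)-1}{\mathbb E\exp(\theta L_v)}.$$
Since $D_t\ge S(e^-)+L_e$, equation (8) gives
$$\mathbb E[\exp(\theta D_{t+1})\mid\mathcal H_t]\le(1+\chi(\theta))\,\mathbb E[\exp(\theta D_t)\mid\mathcal H_t].$$
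We have $\chi(\theta)/\theta\to a$ as $\theta\downarrow0$. Fix $\theta>0$ with $1+\chi(\theta)\le\exp(\theta a')$, and let $\beta=\exp(-\theta a')$.

Then $\beta^t\,\mathbb E[\exp(\theta D_t)\mid\mathcal H_t]$ is a non-negative supermartingale with initial value at most $1$. At time $T_h$, the vertex just queried has sum at least $h$ and two fresh children. Optional stopping gives
$$\mathbb E\beta^{T_h}\le K\exp(-\theta h),\qquad K=1/\mathbb E\exp(\theta L_v).$$
By Section D.1, this bound holds for every algorithm. Markov's inequality finishes the proof. ∎

The last statement of Theorem 3 follows from part 2, with $h=a''t$ for $a''>a'>a$, and the Borel–Cantelli lemma.

## E Omitted Proof of Theorem 4

### E.1 Step 1: Achievable Rates

We extend the bounded lookahead of Karp and Pearl (1983). A *block* is a randomised non-jumping algorithm that makes boundedly many queries and then names a found vertex $w$ with nothing queried below it. It is charged a bounded amount $t\ge1$ that is at least its number of queries. Its *rate* is
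$$(x,y)=\frac{(\mathbb E|w|,\ \mathbb ES(w))}{\mathbb Et}.$$
Repeating a block from the named vertex produces i.i.d. increments.

Mixing blocks shows that the rates form a convex set. Its closure $\mathcal K$ is compact and contains:

- the point $(0,0)$, obtained by making no query;
- the point $(1,\mathbb EX)$, obtained by making one query;
- a point $(x_0,y_0)$ with $x_0>0$ and $y_0>sx_0$, obtained by searching $m$ levels exhaustively for large $m$.

Fix $u<s$. Lemma D.1(1), applied to the labels $X_v-u$, gives
$$\max_{(x,y)\in\mathcal K}(y-ux)\ge a(u).\tag{9}$$
The speed bound of Theorem 3, applied to the repeated exhaustive block, gives
$$a(u)\ge y_0-ux_0\ge(s-u)x_0.$$
Hence $C=C(s)$ is finite. For very negative $u$ we have $a(u)=\mathbb EX-u$, so $C\ge1$.

We claim that $\mathcal K$ contains a point with $x\ge1/C$ and $y\ge sx$. If not, separation gives $\lambda_1,\lambda_2\ge0$ such that
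$$\lambda_1(y-sx)+\lambda_2x<\lambda_2/C\qquad\text{on }\mathcal K.$$
The point $(0,0)$ forces $\lambda_2>0$, and the point $(1,\mathbb EX)$ then forces $\lambda_1>0$. Put $u=s-\lambda_2/\lambda_1$. By (9), $a(u)<(s-u)/C$, which contradicts the definition of $C$.

### E.2 Step 2: The Upper Bound

Fix $\eta>0$. Move the point of Step 1 slightly towards $(x_0,y_0)$ and approximate it by an actual rate. This gives a block with $x>1/(C+\eta)$ and $y>sx$.

Repeat this block until depth $n$ is reached. The increments are i.i.d. and bounded, and $S(w)-s|w|$ has positive mean. Apply Hoeffding's inequality with a union bound over the number of blocks. For some $\kappa>0$ and all large $n$, the following both hold with probability at least $1-\exp(-\kappa n)$:

- the total charge is at most $(C+\eta)n$;
- the accumulated value of $S(w)-s|w|$ is at least $\kappa n$.

On this event, the depth-$n$ vertex on the resulting path is a witness for large $n$. This remains true if the run starts at any vertex of a fixed depth $j$.

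Choose $j$ with $2^j\kappa>\log2$, and query the first $j$ levels. Try one run from each vertex of depth $j$ in turn, aborting each run after $(C+\eta)n$ queries. The runs use disjoint subtrees, so their increments are independent. If all of them fail, query everything down to depth $n$. This algorithm is complete, and
$$\mathbb E\tau\le2^{j+1}+(C+\eta)n\big(1+2^j\exp(-\kappa n)\big)+2^{n+1}\exp(-2^j\kappa n).$$
Hence $\limsup\mathrm{OPT}(n,s)/n\le C$. The construction also shows that a witness exists with probability tending to $1$.

### E.3 Step 3: The Lower Bound

Fix $\eta\in(0,C)$. Choose $u<s$ and $a'>a(u)$ with $s-u>a'(C-\eta)$. For the labels $X_v-u$, a witness has sum at least $h=(s-u)n$.

By Lemma D.1(2), the probability of finding one within $(C-\eta)n$ queries is $e^{-\Omega(n)}$, uniformly over algorithms. A complete algorithm succeeds with probability tending to $1$. Hence $\liminf\mathrm{OPT}(n,s)/n\ge C$.

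### E.4 Step 4: Fair Bits

Let $\varphi(z)=z-z^2/2$. This is the probability that a vertex has a prescribed label and at least one of its two child subtrees has a property of probability $z$. Thus the $m$-th iterate $\pi_m=\varphi^m(1)$ is the probability that a vertex starts an all-ones path of $m$ vertices. From
$$\frac1{\varphi(z)}=\frac1z+\frac1{2-z}\tag{10}$$
we get $\pi_m\le2/(m+2)$, and then $\pi_m\sim2/m$.

Put $u=1-\delta$, and let $U$ be the supremum in (3). A path of $j$ labels with $z$ zeros has shifted sum $j\delta-z$.

**Upper bound on $a$.** Let $\delta\le1$. We always have $U\le\delta$, and $U>0$ requires an all-ones path of $\lfloor1/\delta\rfloor$ vertices. Therefore $a(1-\delta)\le2\delta^2$. Taking $\delta=2\varepsilon$ gives
$$C(1-\varepsilon)\ge\frac1{8\varepsilon}\qquad(\varepsilon\le1/2).$$

**Lower bound on $a$.** Let $\delta>0$ and $m=\lceil1/\delta\rceil$. Call an infinite descending path *good* if each of its zeros is immediately preceded on the path by $m$ ones. Call it *almost good* if this holds for each zero except possibly the first. Let $g$ and $\tilde g$ be the probabilities that a given vertex starts such paths.

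If the first $j$ labels of a good path contain $z$ zeros, then $j\ge zm+1$. So $j\delta-z\ge\delta$, and $a(1-\delta)\ge\delta g$.

We have $g>0$. Indeed, paths that repeat the pattern "$m$ ones, then any label" form a Galton–Watson process of mean $2$. Conditioning on the initial labels gives
$$g=\varphi^m(\tilde g),\qquad \tilde g=\varphi(\tilde g)+\varphi(g).$$
The second equation says $\tilde g^2=2\varphi(g)\ge g$. Now iterate (10), using $\varphi^i(\tilde g)\le\pi_i$:
$$\frac1g\le\frac1{\tilde g}+\sum_{i=0}^{m-1}\frac1{2-\pi_i}\le\frac1{\sqrt g}+\frac1{\pi_m}.$$
Since $g\le\pi_m$, this yields $g\ge\pi_m(1-\sqrt{\pi_m})$.

Consequently, for each $\eta\in(0,1)$ there is $\delta_0>0$ such that $a(1-\delta)\ge2(1-\eta)\delta^2$ for $\delta\le\delta_0$. The same bound on $g$ keeps $a(1-\delta)/\delta$ bounded away from zero for $\delta\ge\delta_0$. Therefore
$$C(1-\varepsilon)\le\max\Big\{\sup_{\delta>\varepsilon}\frac{\delta-\varepsilon}{2(1-\eta)\delta^2},\ O_\eta(1)\Big\}=\frac1{8(1-\eta)\varepsilon}$$
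for all sufficiently small $\varepsilon$. Letting $\eta\to0$ proves $C(1-\varepsilon)\sim1/(8\varepsilon)$. ∎
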